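\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bd}{\boldsymbol}

\newtheorem*{Theorem}{Theorem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Nonvanishing cohomology: a short proof]
{A short proof of the Jorgensen--\c Sega theorem\\ on nonvanishing cohomology}
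\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jorgensen and
\c Sega that, over a commutative selfinjective Koszul algebra,
Auslander's conjecture on the vanishing of Ext can fail and the
vanishing of Tor need not imply that of Ext. Both phenomena are read
off from one formula: for a family of modules indexed by triples of
matrices $(Y,Z,W)$, Tor is measured by the kernels of $Y-\alpha^iWZ$
and Ext by those of $Y-\alpha^iZW$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we simplify the proof of the main theorem of Jorgensen and
\c Sega \cite{JS}. That theorem refutes a conjecture of Auslander, and
it separates the vanishing of Tor from that of Ext over Gorenstein rings.

Auslander \cite[p.~795]{A} predicted the following: {\it over an Artin
algebra, each finitely generated module $M$ admits a bound $n_M$ such
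that, whenever $N$ is finitely generated and only finitely many of the
groups $\Ext^i(M,N)$ are nonzero, these all occur in degrees $i<n_M$.}
Part (1) of the theorem rules out such a bound.

\begin{Theorem}[Jorgensen--\c Sega]
Over any field $k$ that is not algebraic over a finite field there are a
commutative selfinjective Koszul algebra $A$ and finitely generated
graded $A$-modules $M$, $V$, and $T_q$ for $q\ge1$, all with linear
resolutions, such that
\begin{gather*}
\Hilb_A(t)=1+5t+5t^2+t^3,\qquad \Hilb_M(t)=2t+8t^2+2t^3,\\
\Hilb_{T_q}(t)=1+t,\qquad \Hilb_V(t)=2+2t,
\end{gather*}
and the following hold:
\begin{enumerate}[\quad\rm(1)]
\item $\Ext^i_A(M,T_q)$ is nonzero precisely when $i\in\{0,q-1,q\}$.
\item $\Tor_i^A(M,V)=0$ and $\Ext^i_A(M,V)\ne0$ for every $i>0$.
\end{enumerate}
\end{Theorem}

Smal{\o} \cite{Sm} later found a very simple counterexample to the
conjecture over a four-dimensional algebra, but that algebra is not
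commutative. For the theorem above we know of no proof other than the
original one, and recent applications such as \cite{LN} continue to rely
on it.

The proof in \cite{JS} takes the ring, together with a basis and the
Gorenstein property, from Gasharov and Peeva \cite{GP}, and obtains the
Koszul property from a Gr\"obner basis. The resolution of $M$ is
verified by exhibiting twelve independent boundaries. Parts (1) and (2)
are separate computations, the second with a module defined by a
$2\times6$ presentation. Linearity is then deduced from these
computations, a lemma from \cite{HSV}, and bigraded Poincar\'e series.

We keep the ring of \cite{GP} and the modules $M$ and $T_q$ of
\cite{JS}, but we change $V$ and shorten the argument in three ways.
First, the ring is defined by a trilinear form, so that its Hilbert
series and selfinjectivity are part of the definition. Second, the
differentials in the resolution of $M$ are seen to be triangular
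perturbations of a diagonal map, which makes exactness immediate.
Third, we choose $V$ so that one linear form $x$ acts bijectively from
degree $0$ to degree $1$ on $V$ as well as on every $T_q$. Any module
with this property and no other graded components has a linear
resolution, and its (co)homology against $M$ is given by a Schur
complement. Passing from Tor to Ext reverses a product of two matrices
in that complement, and this accounts for part (2). The proof uses only
linear algebra and the basic properties of minimal resolutions.

The ring and the modules are introduced in Section \ref{constructions}.
Statements (1) and (2) are proved in Section \ref{vanishing}, and the
assertions on linear resolutions in Section \ref{linear}.

\section{Constructions}
\label{constructions}

Fix a field $k$ as in the theorem and a nonzero element $\alpha\in k$ of
infinite multiplicative order. One may take $\alpha=2$ in characteristic
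zero, and any element transcendental over the prime field otherwise.

A graded module generated in degree $p$ has a {\it linear resolution} if
the $i$th term of its minimal graded free resolution is generated in
degree $p+i$ for all $i$. A standard graded $k$-algebra is {\it Koszul}
if $k$ has a linear resolution over it.

\medskip

\noindent{\bf The ring $A$.}

We use Macaulay's description of Gorenstein algebras by inverse systems,
in a form that is valid in every characteristic. Let $E$ be a vector
space with basis $x,y,z,w,s$, and let $x',y',z',w',s'$ be the dual basis
of $E'=\Hom_k(E,k)$. Define a symmetric trilinear form $\tau$ on $E$ by
\[
\tau(x,y,s)=\tau(x,z,z)=\tau(x,w,w)=1,\quad
\tau(y,z,z)=-\alpha,\quad \tau(y,w,w)=-1,
\]
with value $0$ on every triple of basis vectors that is not a
permutation of one of these. Set
\[
A=k\oplus E\oplus E'\oplus k\sigma,
\]
with the summands in degrees $0,1,2,3$, and with products
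\[
uv=\tau(u,v,-)\quad\text{and}\quad uf=fu=f(u)\sigma
\qquad\text{for $u,v\in E$ and $f\in E'$.}
\]
The symmetry of $\tau$ makes $A$ commutative and associative, and its
Hilbert series is $1+5t+5t^2+t^3$. The coefficient of $\sigma$ in a
product is a nondegenerate bilinear form on $A$. Thus
$A\cong\Hom_k(A,k)$ as $A$-modules, so $A$ is selfinjective. We write
$\fm=A_{\ge1}$.

\begin{chunk}
\label{table}
By the definition of $\tau$, the products of the basis vectors of $E$ are
\begin{gather*}
xy=s',\quad xz=z',\quad xw=w',\quad xs=y',\\
yz=-\alpha z',\quad yw=-w',\quad ys=x',\quad
z^2=x'-\alpha y',\quad w^2=x'-y',\\
x^2=y^2=s^2=zw=zs=ws=0.
\end{gather*}
The principal ideals $(x)$ and $(y)$ therefore have the $k$-bases
\[
x,\,y',\,z',\,w',\,s',\,\sigma\qquad\text{and}\qquad
y,\,x',\,z',\,w',\,s',\,\sigma,
\]
respectively. In particular $(x,y)\supseteq A_{\ge2}$, so $A$ is standard
graded. Multiplication by $x$ has square zero and rank
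$6=\frac12\dim_kA$, so its kernel equals its image. The same is true
for $y$.
\end{chunk}

\noindent{\bf The module $M$.}

As in \cite{JS}, for $i\in\mathbb Z$ set $C_i=A(-i-1)^2$ and let
$d_i\colon C_i\to C_{i-1}$ act on column vectors by the matrix
\[
d_i=\begin{pmatrix}x&\alpha^iz\\ w&y\end{pmatrix}.
\]
Let $M=\Ima d_0\subseteq A^2$.

\begin{lemma}
\label{exact}
The maps $d_i$ form an exact complex $\bd C$.
\end{lemma}

\begin{proof}
From \ref{table} we get
\[
d_id_{i+1}=\begin{pmatrix}
x^2+\alpha^izw&\alpha^iz(\alpha x+y)\\
w(x+y)&\alpha^{i+1}zw+y^2
\end{pmatrix}=0.
\]
As $\dim_kA^2=24$, it remains to show that each $d_i$ has rank at least
$12$ over $k$. Assign weights to the basis of $A$ as follows:
\[
\text{weight $0$: }\ 1,x,y,s';\qquad
\text{weight $1$: }\ z,w,z',w';\qquad
\text{weight $2$: }\ s,x',y',\sigma.
\]
The products in \ref{table} and the products $uu'=\sigma$ respect
weights, so this is a second grading of the algebra $A$. Multiplication
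by $x$ or $y$ preserves weight, and multiplication by $z$ or $w$ raises
it. Decompose $A^2$ by weight. The map
$e=\left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right)$ is then
block diagonal, and $d_i$ is block triangular with the same diagonal
blocks. Hence $\rank_kd_i\ge\rank_ke=6+6$.
\end{proof}

\begin{chunk}
\label{M}
By the lemma, $\bd F=\bd C_{\ge0}$ is a linear resolution of $M$.
Taking the alternating sum of the Hilbert series of its terms gives
\[
\Hilb_M(t)=\frac{2t}{1+t}\,\Hilb_A(t)=2t+8t^2+2t^3.
\]
\end{chunk}

\noindent{\bf The modules $N(Y,Z,W)$.}

Let $Y,Z,W$ be $r\times r$ matrices over $k$, with $r\ge1$. We let
$N(Y,Z,W)$ denote the graded module $N=N_0\oplus N_1$ with
$N_0=N_1=k^r$ on which $x,y,z,w,s$ act from $N_0$ to $N_1$ by the
matrices $1,Y,Z,W,0$, respectively. No relations need to be checked,
because $A_{\ge2}$ acts as zero. The Hilbert series of $N$ is $r+rt$.

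The modules in the theorem are
\[
T_q=N(1,\alpha^{-q},1)\qquad\text{and}\qquad
V=N\left(
\begin{pmatrix}1&0\\0&0\end{pmatrix},
\begin{pmatrix}0&1\\0&0\end{pmatrix},
\begin{pmatrix}0&0\\1&0\end{pmatrix}\right),
\]
with $r=1$ and $r=2$, respectively.

\section{Results on vanishing}
\label{vanishing}

In this section we compute the (co)homology of $M$ with coefficients in
all the modules $N(Y,Z,W)$ at once. We write $\nul P$ for the dimension
of the kernel of a matrix $P$.

\begin{proposition}
\label{formula}
If $N=N(Y,Z,W)$, then $\Hom_A(M,N)\ne0$, and for every $i>0$ one has:
\begin{enumerate}[\quad\rm(a)]
\item $\dim_k\Tor_i^A(M,N)=\nul(Y-\alpha^iWZ)+\nul(Y-\alpha^{i+1}WZ)$.
\item $\dim_k\Ext^i_A(M,N)=\nul(Y-\alpha^iZW)+\nul(Y-\alpha^{i+1}ZW)$.
\end{enumerate}
\end{proposition}

\begin{corollary}
\label{main}
Statements {\rm(1)} and {\rm(2)} of the theorem hold for $M$, $T_q$,
and $V$.
\end{corollary}

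\begin{proof}[Proof of Proposition {\rm\ref{formula}}]
The module $M$ is nonzero, so it maps onto $k$, and $k$ embeds in $N$.
Thus $\Hom_A(M,N)\ne0$.

Every term of $\bd F\otimes_AN$ and of $\Hom_A(\bd F,N)$ is a copy of
$N^2$, of dimension $4r$. The maps induced by $d_i$ in these two
complexes vanish on $(N_1)^2$, and send $(N_0)^2$ to $(N_1)^2$ by the
block matrices
\[
\begin{pmatrix}1&\alpha^iZ\\ W&Y\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&W\\ \alpha^iZ&Y\end{pmatrix},
\]
respectively. Clearing the lower left block shows that their ranks are
\[
2r-\nul(Y-\alpha^iWZ)\qquad\text{and}\qquad 2r-\nul(Y-\alpha^iZW).
\]
For $i>0$, the dimension of the $i$th (co)homology is $4r$ minus the
ranks of the maps induced by $d_i$ and $d_{i+1}$. Both formulas follow.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{main}}]
(1) For $T_q$ we have $Y-\alpha^iZW=1-\alpha^{i-q}$, which is zero
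exactly when $i=q$. So for $i>0$ the module $\Ext^i_A(M,T_q)$ is nonzero
exactly when $i=q$ or $i+1=q$. It is also nonzero for $i=0$.

(2) For $V$ we have
\[
Y-\alpha^iWZ=\begin{pmatrix}1&0\\0&-\alpha^i\end{pmatrix}
\qquad\text{and}\qquad
Y-\alpha^iZW=\begin{pmatrix}1-\alpha^i&0\\0&0\end{pmatrix}.
\]
For every $i$, the first matrix is invertible and the second is singular.
\end{proof}

\section{Linear resolutions}
\label{linear}

In view of \ref{M} and Corollary \ref{main}, the next two propositions
complete the proof of the theorem.

\begin{proposition}
\label{koszul}
The algebra $A$ is Koszul.
\end{proposition}

\begin{proposition}
\label{linearN}
Every module $N(Y,Z,W)$ has a linear resolution.
\end{proposition}

\begin{remark}
Proposition \ref{koszul} is an instance of general results on Gorenstein
algebras of socle degree three, due to Conca, Rossi and Valla \cite{CRV}
and to Henriques and \c Sega \cite{HS}. The direct proof below is the
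induction behind the Koszul filtrations of \cite{CTV} and the Gr\"obner
flags of \cite{CRV}. The idea of obtaining linearity from a tensor
product of resolutions comes from \cite[\S3]{JS}; here the role played
there by a syzygy of $M$ or of its dual is taken by $A/(x)$.
\end{remark}

Both proofs use the linear resolution of $A/(x)$ provided by \ref{table}:
\[
\bd X\colon\quad
\cdots\xrightarrow{\ x\ }A(-2)\xrightarrow{\ x\ }A(-1)
\xrightarrow{\ x\ }A\longrightarrow0.
\]

\begin{proof}[Proof of Proposition {\rm\ref{koszul}}]
Set $J=(x,y,z,w)$, so that $A/J$ has basis $1,s$. We claim that the
successive quotients in the chain
\[
0\subset(x)\subset(x,y)\subset J\subset\fm
\]
are
\[
(A/(x))(-1),\qquad (A/J)(-1),\qquad k(-1)^2,\qquad k(-1).
\]
This is read off from \ref{table}. The first quotient is given by
$(0:x)=(x)$, and the last two by $(x,y)\supseteq A_{\ge2}$. The second
has basis $y,x'$, is generated by $y$, and is annihilated by $J$; so it
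is a two-dimensional quotient of $(A/J)(-1)$, hence is isomorphic to it.

We show by induction on $n$ that $\Tor_n^A(A/J,k)$ and $\Tor_n^A(k,k)$
are concentrated in degree $n$. This is clear for $n=0$. Assume it for
some $n\ge0$. By this assumption and the linearity of $\bd X$, the
functor $\Tor_n^A(-,k)$ takes each of the four quotients to a module
concentrated in degree $n+1$. By the long exact sequences, the same is
true of
\[
\Tor_n^A(J,k)\cong\Tor_{n+1}^A(A/J,k)\quad\text{and}\quad
\Tor_n^A(\fm,k)\cong\Tor_{n+1}^A(k,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{linearN}}]
Let $\bd G$ be a minimal graded free resolution of $N=N(Y,Z,W)$. The
kernel and the image of $x$ on $N$ are both $N_1$, so the only homology
of $\bd X\otimes_AN$ is $N/xN=k^r$, in homological and internal degree
zero. The complex $\bd X\otimes_A\bd G$ has the same homology, and its
differentials have entries in $\fm$. It is therefore a minimal graded
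free resolution of $k^r$. By Proposition \ref{koszul}, its $n$th term is
generated in degree $n$, and hence so is the direct summand
$X_0\otimes_AG_n=G_n$.
\end{proof}

We end with two comments on the relation to \cite{GP} and \cite{JS}.
Neither is needed for the theorem.

\begin{chunk}
Being Koszul, $A$ is defined by quadrics. Eliminating the primed symbols
from \ref{table} yields these ten quadrics:
\[
x^2,\ y^2,\ s^2,\ zw,\ zs,\ ws,\ z(\alpha x+y),\ w(x+y),\
z^2+\alpha xs-ys,\ w^2+xs-ys.
\]
Thus $A$ is the ring of Gasharov and Peeva, called $A_\alpha$ in
\cite{JS}. The module $V$ is not isomorphic to the one used in
\cite{JS}, on which $x$ acts with rank one.
\end{chunk}

\begin{chunk}
The argument also gives the counterexample of \cite{JS} over the ring
$B=A/(s)$, whose maximal ideal has cube zero. Indeed, $(s)$ is the
weight $2$ component of $A$. Since $x$ and $y$ preserve weight, each of
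them has kernel equal to image on $B$, and the proof of Lemma
\ref{exact} shows that $\bd C\otimes_AB$ is exact. Hence
$\bd F\otimes_AB$ resolves $L=M\otimes_AB$ over $B$. As $s$ annihilates
$N(Y,Z,W)$, Proposition \ref{formula} and Corollary \ref{main} hold with
$B$ and $L$ in place of $A$ and $M$.
\end{chunk}

\end{document}
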